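\documentclass[pre,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Pp}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{The Optimal Efficiency of a Cold Ratchet Gear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how closely a given rocked ratchet can approach unit efficiency
at a low temperature $\theta$, when the load and the whole time course of the
force are optimized. For a saw-tooth potential the least loss scales as
$[\theta\ln(1/\theta)]^{1/3}$, improving on the known estimate $\theta^{1/5}$.
The best square wave gives $[\theta\ln(1/\theta)]^{1/5}$. For a smooth potential
with two inflection points the least loss scales as $1/\ln(1/\theta)$. All three
laws are proved, with exact prefactors.
\end{abstract}

\maketitle

A Brownian particle in a periodic potential, rocked by an unbiased force, can
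work against a load \cite{Magnasco,Reimann}. Early calculations gave very small
efficiencies \cite{KHT}, but Sokolov \cite{S02} showed that tuning raises the
efficiency of a saw-tooth ratchet to tens of percent. For a given saw-tooth,
adiabatic rocking leaves a finite loss even without noise \cite{S01}, although a
temporally asymmetric force reduces it \cite{S01,KRJ}. The noiseless ratchet also
has a reversible mode, in which the force is switched just as the particle
reaches the apex. An order-of-magnitude argument in Ref.~\cite{S01} puts the
thermal loss of this mode at $\theta^{1/5}$, where $\theta$ is the temperature,
and the numerical work of Ref.~\cite{S02} found the mode very fragile. Later
studies optimized the adiabatic waveform for current \cite{Lade}, bounded the
power in terms of the dissipation \cite{DS}, and optimized periodic trap
protocols numerically \cite{WS}. To our knowledge, the $\theta^{1/5}$ estimate has
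remained the best statement of how near to unit efficiency a given ratchet can
come without feedback. Here we find the true optimum at low temperature. We
construct protocols that reach it and prove that no other protocol does better.

We begin with the model. The mobility, the period of the potential $V$ and its
height $\max V-\min V$ are set to unity. The particle obeys
\begin{equation}
dX=u(X,t)\,dt+dN_t,\qquad u=f(t)-V'(x), \label{lang}
\end{equation}
where $N$ is a Brownian motion of variance $2\theta t$. (Bounded drifts give
unique strong solutions \cite{Zvonkin}.) A \emph{protocol} is any bounded,
piecewise continuous, periodic function $f$. Its amplitude, period and shape may
depend on $\theta$ in any way. The time average $f_0=\overline f$ is the load, and
$f_1=f-f_0$ is the rocking force.

Let $p$ be the time-periodic density on the unit circle, $\langle\cdot\rangle$ the
average over $p$, and $J=up-\theta p'$. The mean velocity and the dissipation
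rate are
\begin{equation}
v=\int_0^1\! J\,dx=f-\langle V'\rangle,\quad
\sigma=\int_0^1\!\frac{J^2}{p}\,dx\ge v^2. \label{vs}
\end{equation}
We consider protocols with positive output $-f_0\overline v$. Their efficiency is
$\eta=-f_0\overline v/\overline{f_1v}$, as in Ref.~\cite{S02}. Since
$\sigma=fv-\frac{d}{dt}\langle V+\theta\ln p\rangle$,
\begin{equation}
\frac1\eta-1=\frac{\overline\sigma}{-f_0\overline v},\qquad
\overline\sigma=\overline{fv}. \label{loss}
\end{equation}
We write $\eta_{\max}$ for the supremum over all protocols, $\Lambda=\ln(1/\theta)$,
$F_+=\max V'$, $F_-=-\min V'$ and $F=\max F_\pm$.

Two kinds of potential are treated. The \emph{saw-tooth} rises on $(0,a)$ with
slope $F_+=1/a$ and falls on $(a,1)$ with slope $-F_-=-1/b$, where $b=1-a$. We put
$\Delta=F_++F_-=1/(ab)$. A \emph{smooth} potential is a $C^2$ function for which
$\kappa=-V''$ has exactly two zeros per period. In both cases $(\alpha,\beta)$
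denotes the arc on which $V$ is concave, which is $(0,1)$ for the saw-tooth.

Our results are the following, where $\simeq$ means that the ratio tends to one
as $\theta\to0$. For the saw-tooth with $a\ge b$,
\begin{equation}
1-\eta_{\max}\simeq(144\,b\,\theta\Lambda)^{1/3}. \label{A}
\end{equation}
If $a>b$ and the force is restricted to the square waves of Ref.~\cite{S02}, with
load, amplitude and period free, the optimum is
\begin{equation}
1-\eta_{\rm sq}\simeq\frac{10}{3(a-b)}
\left[\frac{9b(a^2+b^2)^3}{5a}\,\theta\Lambda\right]^{1/5}. \label{B}
\end{equation}
For a smooth potential,
\begin{equation}
1-\eta_{\max}\simeq\frac{2\ell^2}{F\Lambda},\qquad
\ell=\int_\alpha^\beta\!\sqrt{\kappa}\,dx. \label{C}
\end{equation}

To prove Eqs.~(\ref{A}) and (\ref{C}), put $q=2\ell^2/\Lambda$ for a smooth
potential and
\begin{equation}
q=\min_{h>0}\Big[\frac{a^2}{h}+4\Delta\sqrt{\tfrac43\theta\Lambda h}\Big]
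=\Big(\frac{144\,\theta\Lambda}{b^2}\Big)^{1/3} \label{q}
\end{equation}
for a saw-tooth of either orientation. We shall show that for transport to the
right the infimum of Eq.~(\ref{loss}) is $\simeq q/F_-$. Reflection covers
transport to the left, and the better direction gives the stated laws.

Below, $c$ and $C$ are positive constants independent of $\theta$ and of the
protocol. A quantity is \emph{negligible} if it is $O(\theta^n)$ for every $n$.
Three tools are needed.

First, we call the noise \emph{regular} on a time interval if there
\begin{equation}
|N_t-N_s|\le\Lambda\sqrt{\theta(|t-s|+\theta)}. \label{reg}
\end{equation}
If the interval is no longer than a power of $1/\theta$, this fails with
negligible probability, by Gaussian tails and a union bound over a grid of mesh
$\theta$. Regular noise moves the particle against a drift of size $u\le C$ by at
most $C\theta\Lambda^2/u$.

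Second, let $Y$ start at the same point as $X$, with the force changed by a
deterministic $\delta f(t)$, and put $z^2=\int(\delta f)^2dt/2\theta$. For any set
$\mathcal A$ of paths and any $R>0$,
\begin{equation}
\Pp(Y\in\mathcal A)\le e^{z^2/2+zR}\,\Pp(X\in\mathcal A)+e^{-R^2/2}. \label{shift}
\end{equation}
Indeed, by the Cameron--Martin formula \cite{KS} the likelihood ratio is
$e^{z^2/2+zZ}$, with $Z$ standard normal under the law of $Y$. One splits
according to whether $Z\le R$.

Third, under a constant force $g$ the steady density is \cite{Reimann}
\begin{equation}
p_g(x)\propto\int_0^1e^{[U(x+y)-U(x)]/\theta}dy,\quad U=V-gx. \label{pg}
\end{equation}
For $-F_-<g<F_+$, let $x_g$ be the minimum of $U$ between adjacent maxima
$x_r-1$ and $x_r$, and let $B_g$ be the lower of the two barriers. Between these
maxima,
\begin{gather}
c\theta\le p_g\,e^{\Psi/\theta}\le C\theta^{-2},\label{psi}\\
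\Psi(x)=\min\{U(x)-U(x_g),\,B_g\}.\nonumber
\end{gather}
This holds because the largest exponent in Eq.~(\ref{pg}) is
$\max\{U(x_r)-U(x),-g,0\}/\theta$. As $U$ is Lipschitz, this integral and the
normalizing one each lie between $c\theta$ and $1$ times their largest integrand.

The steady state is reached quickly. For any force, the density after a time
$\theta$ satisfies
\begin{equation}
p\le C/\theta. \label{dens}
\end{equation}
To see this, pass to the frame moving with velocity $f$ and rescale space and
time by $\theta$. The result is a unit diffusion with drift bounded by $F$, whose
kernel has a Gaussian upper bound \cite{Aronson}. Next,
$\theta(p_g'e^{U/\theta})'=-V''p_ge^{U/\theta}$ shows that $p_g$ has a single
maximum $x_*$ on the circle. Cutting the circle at the minimum of $p_g$, the
Cauchy--Schwarz inequality gives
$\int[\psi-\psi(x_*)]^2p_g\le\int\psi'^2p_g$ for every $\psi$. Under the force $g$,
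the quantity $\int(p/p_g-1)^2p_g$ has time derivative
$-2\theta\int[(p/p_g)']^2p_g$. It therefore decays at least at rate $2\theta$, from
a value below $e^{C/\theta}$. With
\begin{equation}
\tau=\theta^{-4},
\end{equation}
any initial law is within $e^{-c/\theta^3}$ of $p_g$ in total variation after a
time $\tau/2$.

We now construct the protocol for the saw-tooth. The idea is to climb slowly,
kick the whole packet over the apex, and descend slowly. The long stay near the
lower mobility threshold and the pause that recollects the packet are both
taken from Ref.~\cite{S01}. The gain comes from the way the apex is crossed.

Let $h$ minimize Eq.~(\ref{q}), and put $w=\sqrt{2\theta h}$,
$z=\sqrt{2\Lambda/3}$ and $D=zw$, so that $D$ is of order $q$. In the first three
stages $f=F_++u_i$, with velocities and durations
\begin{equation}
\begin{array}{ll}
u_1=(a-D)/h,\quad & t_1=h,\\
u_2=z^{-1/2}, & t_2=D/u_2,\\
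u_3=\Delta, & t_3=D/\Delta .
\end{array}\label{prot}
\end{equation}
In the fourth stage $f=-F_-+\sqrt\theta$ for a time $\tau$. Hence $f_0\to-F_-$.

Put $\rho=\theta^{2/5}$. By Eq.~(\ref{psi}), a cycle starts with
$|X_0|\le\sqrt\theta\Lambda^2=o(\rho)$, up to negligible probability. During the
first three stages,
\begin{equation}
X_t=X_0+\int_0^t(f-F_+)\,ds+N_t+\Delta\cT_t, \label{path}
\end{equation}
where $\cT_t$ is the time spent on falling faces. Apply this at times when
$X_t\le0$. For regular noise it shows that the time spent in $x<0$ is $o(\rho)$.

Call such a path good if also $\max_{t\le h}|N_t|\le D-\rho$. This fails with
probability $O(e^{-z^2/2})=O(\theta^{1/3})=o(q)$. The other regular paths cross at
most one whole rising face, so their displacement is $O(1)$. Thus paths that are
not good change the mean positions by $o(q)$.

A good path stays below the apex in the first stage and ends it at
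$a-D+N_h+o(\rho)$. The noise of the next two stages is $o(\rho)$. In the second
stage the path spends at most a time $(|N_h|+\rho)/u_2$ beyond the apex. In the
third it spends at most $(|N_h|+\rho)/\Delta$ before the apex, and it ends beyond
$a+\rho/2$. In the fourth it can retreat by only $o(\rho)$, so it ends at
$1+o(\rho)$. Since $\E|N_h|/u_2=O(w\sqrt z)=o(q)$, the mean positions at the start
and at the ends of the four stages are, up to $o(q)$,
\[
0,\quad a-D,\quad a,\quad a+2D,\quad 1.
\]
The heat per cycle, $\int fv\,dt$, is the sum of the forces times the mean
displacements. It equals $a^2/h+4\Delta D+o(q)=q+o(q)$. The useful work per cycle
tends to $F_-$, so the loss $q/F_-$ is attained.

For a smooth potential we prescribe a trajectory $y(t)$ and apply
$f=V'(y)+\dot y$, as in Ref.~\cite{S01}. Noise now limits how slow the motion may
be, because it drives a particle off an unstable point in a time of order
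$\Lambda$ \cite{Kifer}. Fix a small $\epsilon>0$ and a point $y_0$ of the convex arc
with $V'(y_0)=-F_-+\epsilon$. Move from $y_0$ to $y_0+1$ with
\begin{equation}
\dot y=\frac{2\ell}{(1-\epsilon)\Lambda}\Big[\sqrt{\kappa_+(y)}+\epsilon\Big],
\end{equation}
where $\kappa_+=\max(\kappa,0)$, and then rest for a time $\tau$.

The stroke lasts $O(\Lambda)$, and $\int\kappa_+(y)\,dt\le(1-\epsilon)\Lambda/2$.
By Eq.~(\ref{psi}), initially $|X-y|\le\Lambda\sqrt\theta$ up to negligible
probability. The deviation obeys $d(X-y)=[\kappa(y)+o(1)](X-y)\,dt+dN$ as long as it
is $o(1)$. For regular noise, Gronwall's inequality therefore keeps it below
$\theta^{\epsilon/2-o(1)}$ during the stroke, and the particle stays in its well
during the rest. The heat per cycle is
\[
\int\dot y^2dt+O(\theta^{\epsilon/4})
=\frac{2\ell(\ell+\epsilon)}{(1-\epsilon)\Lambda}+O(\theta^{\epsilon/4}),
\]
and the work tends to $F_--\epsilon$. Letting $\epsilon\to0$ again gives $q/F_-$.

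We turn to the proof that no protocol does better. It has four steps. Step (i)
bounds the dissipation from below by a cost carried by each path. Step (ii)
shows that nearly all barrier crossings cost at least about $q$. Step (iii)
treats thermally activated transport, which can have a finite efficiency at an
exponentially small current \cite{S02}. Step (iv) adds up the contributions.

Let $\overline v>0>f_0$. Then $|f_0|\le F_-$ by Eq.~(\ref{vs}). Fix a small
$\epsilon$ and then a much smaller $\delta$. Constants may depend on both, except
those in $O(\delta)$, which depend on $V$ only.

(i) Put $\tilde u=\mathrm{sgn}(u)(|u|-\theta^{3/4})_+$ and
$K'=[\alpha+\delta,\beta-\delta]$. All such sets are repeated periodically. The
\emph{cost} of a path over a time interval is
\[
\cC=\int\tilde u(X_t,t)^2\,\mathbf 1_{K'}(X_t)\,dt .
\]
Expanding $\int(J-p\psi)^2/p\ge0$ gives, for periodic $\psi$ of bounded variation,
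\begin{equation}
\sigma\ge\langle2u\psi+2\theta\psi'-\psi^2\rangle. \label{var}
\end{equation}
Take $\psi=\chi\tilde u$, where
$\chi=(e^{-\mathrm{dist}(x,K')/\theta^{1/4}}-\omega)_+$ and
$\omega=e^{-\delta/\theta^{1/4}}$. Where $\chi>0$, the function $\tilde u$ is
nondecreasing in $x$. Also $u\tilde u=\tilde u^2+\theta^{3/4}|\tilde u|$ and
$\theta|\chi'|\le\theta^{3/4}(\chi+\omega)$. Hence
$\sigma\ge\langle\chi\tilde u^2\rangle-2\omega\langle|\tilde u|\rangle$. Since
$|u|\le2F+\sqrt\sigma$,
\begin{equation}
\langle\tilde u^2\mathbf 1_{K'}\rangle\le[1+o(1)]\,\sigma+\text{negligible}.
\label{cost}
\end{equation}

(ii) Let $K=[\alpha+2\delta,\beta-2\delta]$ in the smooth case and
$K=[2\delta,a+\delta]$ for the saw-tooth. A \emph{passage} is a time interval
$[s,e]$ during which $X$ stays in one copy of $K$ and first reaches its right end
at $e$. In the smooth case it must start at the left end. For the saw-tooth it
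must visit the apex, for the last time at $r$. We then require either $r-s=H$
(a slow passage), or $r-s<H$ and a start at the left end (a fast passage). Here
$H=\theta^{-1/3-\gamma}$ and $\gamma=\delta^2/6$.

Divide time into blocks of length $\tau$. Take any $n$ blocks, and let $S$ be
$\int\sigma\,dt$ over them and their neighbors. We claim that the number
$\mathcal N$ of members of any family of nonoverlapping passages inside these
blocks satisfies
\begin{equation}
\E\,\mathcal N\le\frac{1+o(1)}{(1-\epsilon)q}\,S+n\times\text{negligible}.
\label{count}
\end{equation}
Equation (\ref{cost}) accounts for the passages of cost at least
$(1-\epsilon)q$. Call the others \emph{cheap}. We must show that their expected
number is $o(S/q)$, apart from the last term.

A cheap passage either lasts a unit time or contains a noise increment of size
$\delta/2$. The number that start in one block thus has a second moment bounded
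by a power of $1/\theta$. By the Cauchy--Schwarz inequality, we may assume that
the noise is regular in that block and its neighbors.

Given a deterministic window $[t,t+h]$ and a lag $D$, define the \emph{twin} $Y$.
It starts from $X_t$ and feels the same noise, but its force is lowered by $D/h$
during the window. Equation (\ref{shift}) applies with $z=D/\sqrt{2\theta h}$.
While both paths are in $K'$, the gap $G=X-Y$ does not decrease. The cost of the
twin is evaluated with the original $\tilde u$. We shall see that a cheap
passage has an \emph{expensive} twin, one of cost at least $c$. Expensive paths
are rare by Eq.~(\ref{cost}), so cheap passages are rare by Eq.~(\ref{shift}).
Note that a window lies in at most one passage of the family.

Consider first a smooth potential. Put $\kappa_0=\min_{K'}\kappa$ and
$e'=\min(e,s+\Lambda/\kappa_0)$. A cheap passage satisfies
\begin{equation}
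\int_s^{e'}\kappa(X)\,dt\ge(1+\epsilon)\Lambda/2. \label{lyap}
\end{equation}
This is immediate if $e'<e$. Otherwise, cut $K$ into a fixed large number of
short pieces. The noise contributes $o(1)$ to the crossing of each, so
\[
[1-O(\delta)]\,\ell\le\int_s^e\!\sqrt\kappa\,|\tilde u|\,dt
\le\Big(\cC\int_s^e\!\kappa\,dt\Big)^{1/2}.
\]
Now $\cC<(1-\epsilon)q$ gives Eq.~(\ref{lyap}).

Use consecutive windows of length $h=\delta\Lambda$, take the first one after $s$,
and let $D=\sqrt\theta/\Lambda$. At the end of the window, $D\le G=o(1)$. Choose a
constant $d\le\delta$ so small that $\dot G\ge(1-\delta)\kappa(X)G$ while $G\le d$.
By Eq.~(\ref{lyap}), the remaining amplification is at least
$\theta^{-[1+\epsilon-O(\delta)]/2}$, so $G$ reaches $d$ before $e'$.

As $\dot G\le CG$, the growth from $d/2$ to $d$ takes a time at least $c$, during
which $u(X)-u(Y)\ge\kappa_0d/2$. Since $X$ has cost $o(1)$, the twin is expensive.
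With $R=\Lambda$ we have $zR\to0$. By Eq.~(\ref{shift}) and Markov's inequality,
the probability that a given window serves a cheap passage is at most
$C\,\E\,\cC[t,t+\Lambda/\kappa_0]$ plus a negligible term. These intervals have
bounded overlap, so the sum over windows is $O(S)=o(S/q)$.

For the saw-tooth, let the window lie in $[s,r]$ and let
$\theta\Lambda^2\ll D\ll1$. For a cheap passage,
\begin{equation}
\begin{array}{l}
\text{either the twin is expensive on }[t,r+1],\\
\text{or }\ \cC[r,e]\ge[4-o(1)]\,\Delta D .
\end{array}\label{alt}
\end{equation}
Apart from the imposed lag, $G$ grows only while $Y<a<X$, and then at rate
$\Delta$. At such times the two cost rates add up to at least $\Delta^2/4$. If $G$
reaches $\delta$ by the time $\min(e,r+1)$, the twin is therefore expensive.

If it does not, $Y$ must reach the apex at a first time $r+\cT$ after $r$, with
$r+\cT\le\min(e,r+1)$. At that time $X-a=G\ge D+\Delta\cT$. By Eq.~(\ref{reg}), the
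noise supplies only a fraction $o(1)$ of this displacement. The cost of $X$ after
$r$ is thus at least $[1-o(1)](D+\Delta\cT)^2/\cT$. Since
$(D+\Delta\cT)^2\ge4\Delta D\cT$, this proves Eq.~(\ref{alt}).

For slow passages use consecutive windows of length $H/2$, one of which lies in
$[s,r]$, and take $D=q/\Delta$. Cheapness excludes the second alternative. Here $z$
vanishes as a power of $\theta$. With $R=\Lambda$, the sum over windows is $O(S)$ as
before.

In a fast passage, the integrals of $u$ and of $\tilde u$ over the climb to the
apex are at least $a-3\delta$. On the rising face $u=f-F_+\le v$. Hence
\begin{equation}
\min\Big\{\cC[s,r],\ \int_s^r\!\sigma\,dt\Big\}\ge\frac{(a-3\delta)^2}{r-s}.
\label{climb}
\end{equation}
In particular, cheapness implies $r-s\ge c/q$. Use windows of all lengths
$h=(1+\delta)^i\in[1,H]$, starting at multiples of $\delta h$. One of them lies in
$[s,r]$ and has $h\ge(r-s)/(1+\delta)^2$. Choose
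\[
z=(1-\delta)\sqrt{2\Lambda/3},\quad R=\delta\sqrt{2\Lambda/3},
\]
and $D=z\sqrt{2\theta h}$. By Eqs.~(\ref{climb}) and (\ref{q}), the second
alternative in Eq.~(\ref{alt}) would make the cost at least $[1-O(\delta)]q$. This
is impossible for a cheap passage, so the twin is expensive.

By Eq.~(\ref{shift}), a given window therefore serves such a passage with
probability at most
\[
C\theta^{-1/3+2\gamma}\,\E\,\cC[t,t+3h]+\theta^{2\gamma}.
\]
If that probability is not zero, Eq.~(\ref{climb}) shows that the deterministic
quantity $S'=\int_{t-h}^{t+3h}\sigma\,dt$ is at least $c/H$. Then
$\theta^{2\gamma}\le C\theta^{-1/3+\gamma}S'$. Summing over the windows and the
$O(\Lambda)$ lengths gives $C\Lambda\theta^{-1/3+\gamma}S=o(S/q)$. This completes the
proof of Eq.~(\ref{count}).

(iii) The error term in Eq.~(\ref{count}) matters when the dissipation is itself
negligible, so such times need a separate argument. We measure the displacement
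by the function $\phi$ that vanishes at a minimum of $V$ and has
$\phi'=e^{V/\theta}/\int_0^1e^{V/\theta}dx$. As $\phi(x)-x$ is periodic, It\^o's
formula gives
\begin{equation}
j\equiv\frac{d}{dt}\E\,\phi(X)=fm,\quad m=\langle\phi'\rangle,\quad
\overline j=\overline v. \label{j}
\end{equation}
Under a constant force $g$, the steady value of $m$ is the ratio $M(g)$ of
velocity to force. The usual quadrature formula \cite{Reimann} says that $1/M(g)$
is the average of $\Gamma(y)=\int_0^1e^{[V(x+y)-V(x)]/\theta}dx$ over $[0,1]$, with a
normalized weight proportional to $e^{-gy/\theta}$. Hence
$M(0)\le C\theta^{-2}e^{-1/\theta}$, and for $|g|\le2F$,
\begin{equation}
c\,e^{|g|/(8F\theta)}\le M(g)/M(0)\le e^{|g|/\theta}. \label{M}
\end{equation}
The upper bound holds because the weight is at least $e^{-|g|/\theta}$. For the
lower bound, $\Gamma\le e^{1/(2\theta)}$ within $1/(2F)$ of the endpoints, and
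elsewhere the weight is at most $(1+|g|/\theta)e^{-|g|/(2F\theta)}$.

Call a block \emph{quiet} if it and its predecessor each have
$\int\sigma\,dt\le\theta^{30}$. Let $t$ lie in a quiet block and put
$g=\langle V'\rangle_t$. For any Lipschitz $\psi$,
$|d\langle\psi\rangle/dt|\le\sqrt\sigma\,\max|\psi'|$. Take for $\psi$ the function
$V'$ smoothed on the scale $\theta^7$, and use Eq.~(\ref{dens}). This gives
$|\langle V'\rangle_s-g|\le C\theta^6$ for $s\in[t-\tau,t]$. By Eq.~(\ref{vs}),
$\int_{t-\tau}^t(f-g)^2ds\le C\theta^8$.

Now apply Eq.~(\ref{shift}) with $R=\theta^{-2}$, together with the relaxation
estimate. On $[t-\tau/2,t]$, the actual path law $\Pp$ and the stationary law
$\Pp_g$ satisfy
\begin{equation}
\Pp\le2\Pp_g+e^{-1/\theta^2},\qquad\Pp_g\le2\Pp+e^{-1/\theta^2}. \label{comp}
\end{equation}
The additive terms are harmless for averages of positive functions that vary by
a factor of at most $e^{C/\theta}$.

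At any time of this interval at which $\sigma\le\theta^2$, we have
$|f-g|\le2\theta$. By Eq.~(\ref{pg}), $p_f$ and $p_g$ then agree within a constant
factor. The steady local velocity $\nu=fM(f)/p_f$ obeys $u\nu+\theta\nu'=\nu^2$, so
Eq.~(\ref{var}) gives $\sigma\ge\langle\nu^2\rangle$. This is the housekeeping
bound \cite{HS}. The steady average of $\nu^2$ is $f^2M(f)$. At such times,
therefore,
\begin{equation}
m\le CM(f),\qquad\sigma\ge cf^2M(f). \label{adia}
\end{equation}

Somewhere in $[t-\tau/2,t]$ we have $\sigma\le4\theta^{34}$. Apply Eq.~(\ref{adia})
there if $|f|\ge1/2$, and Eq.~(\ref{M}) otherwise. In both cases
$M(g)\le C\theta^{34}$. Since $M(g)\ge\min p_g$, Eq.~(\ref{psi}) gives
$e^{-B_g/\theta}\le C\theta^{33}$.

Let $K_0=K$ in the smooth case and $K_0=[a-\delta,a+\delta]$ for the saw-tooth.
Within $\delta$ of $K_0$ we have $\Psi\ge\min(c,B_g)$ and
$\Psi\ge[1-O(\delta)]B_g$, respectively. The $p_g$-mass of this neighborhood is thus
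below $\theta^{30.9}$. A stationary path that touches $K_0$ stays in the
neighborhood for a time $c$ with probability at least $1/2$. With
Eq.~(\ref{comp}) we obtain, for every $t$ in a quiet block,
\begin{equation}
\begin{array}{c}
m(t)\le C\theta^{34},\\[2pt]
\Pp\big(X\text{ visits }K_0\text{ in }[t-\theta^{-2/3},t]\big)\le\theta^{30}.
\end{array}\label{edge}
\end{equation}

Call a time \emph{settled} if it lies in a quiet block and $\sigma\le\theta^2$. Put
$g_*=|f_0|/(16F)$ and $M_*=e^{g_*/\theta}M(0)$, which is negligible. Treating
$f\le g_*$ and $f>g_*$ separately, Eqs.~(\ref{M}) and (\ref{adia}) give
\[
j\le Cg_*M_*+C\sigma/g_*
\]
at settled times. At the other times of quiet blocks,
$|j|\le C(F+\sqrt\sigma)\theta^{34}\le\sigma$.

It remains to bound $M_*$, which is done by the backward leak under the load.
Since $\overline f=f_0$, the time average of $f^2\mathbf 1_{f\le f_0/2}$ is at least
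$f_0^2/4$. At settled times with $f\le f_0/2$, Eqs.~(\ref{M}) and (\ref{adia}) give
$f^2M_*\le C\sigma$. The unsettled times form a fraction at most
$C\theta^{-34}\overline\sigma$ of all times, and always $f^2\le2F^2+2\sigma$. As $M_*$
is negligible, it follows that $f_0^2M_*\le C\overline\sigma$. Altogether,
\begin{equation}
|f_0|\;\overline{j\,\mathbf 1_{\rm quiet}}\le C\overline\sigma. \label{quiet}
\end{equation}

(iv) Take a long time interval with total dissipation $S$. Up to end effects,
there are at most $2\theta^{-30}S$ blocks that are not quiet, and they form at most
$\theta^{-30}S$ runs. Equation (\ref{edge}) holds at both ends of each run.

Since $\phi'$ increases from each minimum of $V$ to the adjacent maxima, $\phi$
differs from the integer label of the well by at most $\phi'$. So $\int j\,dt$ over
a run equals the mean change of the label, within $C\theta^{34}$.

If the label increases, each maximum of $V$ between the initial and final
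positions yields a passage. It ends at the first arrival at the right end of the
corresponding copy of $K$. It starts at the last preceding visit to the left end
or, for the saw-tooth, at $r-H$ if that is later. These passages do not overlap,
and they lie in the run and the block before it. The construction can fail only
for the first and the last maximum, and only on the events bounded in
Eq.~(\ref{edge}).

The runs therefore contribute at most $\E\,\mathcal N+CS$ to $\int j\,dt$. We apply
Eq.~(\ref{count}) with $n\le C\theta^{-30}S$, so that its last term is $o(S)$. The end
effects disappear as the interval grows. Adding Eq.~(\ref{quiet}), we find
\begin{equation}
|f_0|\overline v\le\Big[\frac{1+o(1)}{1-\epsilon}\,\frac{F_-}{q}+C\Big]
\overline\sigma, \label{final}
\end{equation}
uniformly in the protocol. Since $q\to0$ and $\epsilon$ is arbitrary,
Eqs.~(\ref{A}) and (\ref{C}) are proved.

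We finally consider square waves, for which $f=f_+$ and $f=f_-$ during alternate
half-periods of length $h$. Write $f_+=F_++u_1$ and $f_-=-F_-+u_2$. Put
$D=\sqrt{4\theta\Lambda h/5}$ and
\begin{equation}
q_s=\min_{h>0}\Big[\frac{a^2+b^2}{h}+\frac{\Delta^2hD}{a}\Big]. \label{qs}
\end{equation}
This is the balance of Ref.~\cite{S01}, with the width of the packet enlarged by
the factor $\sqrt{2\Lambda/5}$. The right-hand side of Eq.~(\ref{B}) equals
$2q_s/(F_--F_+)$.

To attain it, take the minimizing $h$, $u_1=(a+D)/h$ and $u_2=(1+\epsilon)b/h$, and
let $\rho=\sqrt\theta$. Under $f_-$ the drift points away from the apex, so the mean
exit time from its $\rho$-neighborhood is at most $\rho^2/2\theta=1/2$. Up to
negligible probability, the particle leaves this neighborhood within a time
$\Lambda^2$ and ends the half-period within $o(\rho)$ of a minimum.

We now repeat the argument based on Eq.~(\ref{path}). A path fails to be good with
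probability $O(\theta^{1/5})=o(q_s)$. A good path advances by one well per period,
and under $f_+$ it spends at most a time $(D+\max|N|+\rho)/u_1$ beyond the apex.
The mean position at the switch is thus $x_1\le a+[1+o(1)]\Delta hD/a$. The heat per
period is $\Delta(x_1-a)+u_1a+u_2b+o(q_s)\le[1+\epsilon+o(1)]q_s$, and the work tends
to $(F_--F_+)/2$.

For the converse, take square waves with loss $O(q_s)$ as $\theta\to0$. After a
reflection we may assume transport to the right, with either sign of $a-b$.
Repeat steps (i)--(iv) with $q$ replaced by $q'=\theta^{0.18}\gg q_s$ and with
$H=\theta^{-2/3}$. The bound on slow passages still holds, since
$q'/\sqrt{\theta H}$ vanishes as a power of $\theta$. If regular, fast, cheap
passages had probability zero, Eq.~(\ref{final}) would give a loss of at least
$cq'$. So such a passage exists.

Its climb lasts at least $c/q'$, and the unit of time after $r$ is spent on the
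falling face. Both have cost $o(1)$, which forces $u_1,u_2\to0$. Thus
$f_0\to(F_+-F_-)/2$, and $a>b$. Only a time $O(q')$ of the climb can be spent under
$f_-$. Hence $h\ge c/q'$ and $u_1\min(h,H)\ge a-3\delta$.

Let $d_\pm$ be the mean displacements in the two half-periods, so that the heat per
period is $Q=f_+d_++f_-d_-$. By Eq.~(\ref{j}), $\E\,\phi(X)$ does not increase under
$f_-$, so $d_-\le2$. Since $Q=O(q_s)(d_++d_-)$, it follows that $d_\pm=O(1)$ and
$Q=O(q_s)$. Also $u_1h\le d_+$, so $h\le CH$, and regular noise is $o(1)$ over a
period.

By Eq.~(\ref{cost}), with probability $1-o(1)$ a path is regular and has cost $o(1)$
over two periods. Under $f_+$ such a path advances by at least $a-3\delta-o(1)$, but
covers only $o(1)$ of the interval $(a,1-\delta)$. Under $f_-$ it covers only $o(1)$
of $(\delta,a)$. It must therefore start within $4\delta$ of a minimum, be at
$a+o(1)$ at the switch, and end within $4\delta$ of the next minimum. The other
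regular paths advance by at most $C$. Consequently $u_1h=a+O(\delta)$ and
$d_++d_-\le1+O(\delta)$. If $\cT$ is the time spent beyond the apex under $f_+$, the
cost of the period is at least
\begin{equation}
[1-O(\delta)]\big[(a^2+b^2)/h+\Delta^2\cT\big]. \label{sqcost}
\end{equation}

Take the window $[4\delta/u_1,(1-\delta)h]$, during which these paths are inside the
rising face. Let $z=(1-\delta)\sqrt{2\Lambda/5}$, so that the lag is
$D'=[1-O(\delta)]D$. Suppose that $u_1\cT\le(1-\delta)D'$. After the window, the twin
is below $a-D'$ whenever $X\le a$. During an excursion of $X$ beyond the apex it
gains at most $u_1\cT+o(D')$. So it stays below $a-\delta D'/2$, although it is
within $o(1)$ of $X$. After the switch it slides down the whole rising face and is
expensive.

By Eq.~(\ref{shift}) with $R=\delta\sqrt{2\Lambda/5}$, this case has probability at
most $C\theta^{-(1-\delta^2)/5}q_s+\theta^{\delta^2/5}=o(1)$. Hence
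$\cT\ge[1-O(\delta)]hD/a$ with probability $1-o(1)$. Equations (\ref{cost}),
(\ref{qs}) and (\ref{sqcost}) now give $Q\ge[1-O(\delta)]q_s$. The work per period is
at most $[1+O(\delta)](F_--F_+)/2$, and Eq.~(\ref{B}) follows.

In summary, the reversible mode survives weak noise without feedback, and its
least possible loss is now known to leading order. For the ratchet with $a=0.8$
studied in Ref.~\cite{S02}, whose noiseless adiabatic efficiency under square
waves is at most $0.6$, the best square wave loses $3.76(\theta\Lambda)^{1/5}$. This
confirms the exponent estimated in Ref.~\cite{S01} and adds a logarithm. The
four-level protocol lowers the loss to $3.07(\theta\Lambda)^{1/3}$, and no protocol
does better. The sharp apex is essential for a power law: for a cosine potential
the least loss is $1.83/\Lambda$. These laws are asymptotic, and the output power of
our protocols vanishes in the limit. At $\theta=0.01$ both saw-tooth expressions
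still exceed unity, which is consistent with the fragility reported in
Ref.~\cite{S02}.

\end{document}
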